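\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ext}{\operatorname{ext}}
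\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dK}{d_{\mathrm{Kol}}}

\title[Limit laws for systems of equations in random sets]{Limit laws for arbitrary systems of equations in random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting distribution of the number of non-trivial solutions of $Mx=0$ in a binomial random subset of $\{1,\dots,n\}$, for every admissible matrix $M$ and in every range of the probability $p$. At the threshold, where the limit was known for strictly balanced systems, it is given in general by a finite cascade of Poisson processes on polytopes and residue classes. We obtain polynomial rates of convergence, as well as the limiting probability that a solution exists.

We also characterize asymptotic normality and prove a Berry--Esseen bound. For the proper solutions of any system, the order of this bound is best possible whenever $p\le 1/3$.
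\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A sufficiently sparse random set of integers contains no solution of a given linear system, and a dense one contains many. Ru\'e, Spiegel and Zumalac\'arregui~\cite{RSZ} located the transition for all admissible systems. For the strictly balanced ones, they also proved that the number of solutions at the threshold is asymptotically Poisson. The aim of this paper is to find the limit law with no balance hypothesis and no restriction on the density.

Let $\mA$ contain each element of $[n]=\{1,\dots,n\}$ independently with probability $p=p(n)$, and put $q=1-p$. As in~\cite{RSZ}, an integer $r\times m$ matrix $M$ with $1\le r<m$ is \emph{admissible} if it has rank $r$ and its kernel $V\subseteq\QQ^m$ has two properties:
\begin{enumerate}
\item \emph{positivity}: $V$ contains a vector with positive entries;
\item \emph{irredundancy}: $V$ lies in no hyperplane $x_i=x_j$ with $i\ne j$.
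\end{enumerate}
We write $d=m-r$. A vector is \emph{proper} if its entries are distinct. A solution $x$ is \emph{non-trivial} if the matrix obtained by adding up the columns of $M$ at which $x$ has equal entries still has rank $r$. Solutions are counted up to the permutations of coordinates that preserve $V$, and $\sigma(M)$ is the number of these permutations. With this convention, let $X$ be the number of non-trivial solutions in $\mA$ and $X^\star$ the number of proper ones.

For $Q\subseteq[m]$, let $V_Q$ be the projection of $V$ to the coordinates in $Q$, and let $\rho(Q)=\dim V_Q$. In the notation of~\cite{RSZ}, $\rho(Q)=|Q|-r_Q$.

\begin{definition}
Put
\[
c(M)=\max_{\emptyset\ne Q\subseteq[m]}\frac{|Q|}{\rho(Q)},\qquad \alpha=\frac1{c(M)},\qquad \delta(Q)=\rho(Q)-\alpha|Q|\ge0.
\]
A set $Q$ is \emph{tight} if $\delta(Q)=0$. We write $\gamma=\delta([m])$, and $\eta$ for the smallest positive value of $\delta$.
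\end{definition}

The threshold found in~\cite{RSZ} is $n^{-\alpha}$. At this scale, solutions of the tight subsystems occur a bounded number of times and may be built on top of one another. We describe them by a cascade, in which each solution of a tight subsystem receives a Poisson number of extensions to the next one. The mean of this number is proportional to the volume of a polytope that depends on the position of the solution, and it is zero if a certain congruence fails. Definition~\ref{def:cascade} makes this precise and produces a random variable $Z=Z(M,C)$ that does not depend on $n$. We denote the total variation, Wasserstein and Kolmogorov distances by $\dTV$, $\dW$ and $\dK$.

\begin{theorem}\label{thm:threshold}
Let $M$ be any admissible matrix and let $p=Cn^{-\alpha}$ with $C>0$ fixed. Then:
\begin{enumerate}
\item[(i)] $\dW(n^{-\gamma}X,Z)=O(n^{-\eta/2})$;
\item[(ii)] $\PP(X=0)\to\PP(Z=0)$, and this limit lies in $(0,1)$;
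\item[(iii)] if $\gamma=0$, then $\dTV(X,Z)=O(n^{-\eta})$;
\item[(iv)] $X$ has a Poisson limit if and only if $[m]$ is the only non-empty tight set.
\end{enumerate}
The same limits hold if we only assume that $pn^{\alpha}\to C$.
\end{theorem}

For example, for the system $x_1+x_2=x_3=2(x_4+x_5+x_6)$ and $p=Cn^{-2/3}$ we obtain
\begin{equation}\label{eq:example}
\PP(X=0)\longrightarrow\exp\Big(6-6\exp(-C^3/48)-C^3/8\Big).
\end{equation}
The exponent in (iii) cannot be improved for arithmetic progressions of any length. The condition in (iv) is weaker than strict balance as defined in~\cite{RSZ}, which also constrains the systems obtained by identifying variables. The ``only if'' part of \cite[Theorem~1.3]{RSZ} has to be read with this weaker condition. These three points are verified in Section~\ref{sec:examples}.

Above the threshold the relevant quantities are
\[
\Phi=\min_{\emptyset\ne Q\subseteq[m]}n^{\rho(Q)}p^{|Q|}\qquad\text{and}\qquad \tau^2=\Var X^\star .
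\]
Let $\mN$ be a standard normal variable.

\begin{theorem}\label{thm:normal}
Let $M$ be any admissible matrix. For large $n$, uniformly in $0<p<1$,
\[
\dK\Big(\frac{X-\EE X}{\tau},\mN\Big)=O\Big(\frac1{\sqrt{q\Phi}}\Big),
\]
and the same holds for $X^\star$. If $p\le1/3$, then
\[
\dK\Big(\frac{X^\star-\EE X^\star}{\tau},\mN\Big)=\Theta\big(\min\{1,\Phi^{-1/2}\}\big).
\]
\end{theorem}

The choice of $\tau$ matters. The first statement becomes false if $X$ is normalized by its own standard deviation, as we show in Section~\ref{sec:examples}.

One range remains. Let $X_{[n]}$ be the value of $X$ when $\mA=[n]$.

\begin{theorem}\label{thm:dense}
Let $M$ be any admissible matrix. If $nq\to\lambda\in(0,\infty)$, then $n^{1-d}(X_{[n]}-X)$ converges in distribution to the compound Poisson variable~\eqref{eq:compound}. Moreover, $X$ is asymptotically normal under some normalization if and only if $np^{c(M)}\to\infty$ and $nq\to\infty$.
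\end{theorem}

Every sequence $p(n)$ has a subsequence in one of the ranges of Table~\ref{table}, so the description is complete.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|l|l}
Range & Behaviour & Reference\\ \hline
$pn^{\alpha}\to0$ & $\PP(X=0)\to1$ & \cite[Theorem 1.2]{RSZ}\\
$pn^{\alpha}\to C\in(0,\infty)$ & Poisson cascade & Theorem~\ref{thm:threshold}\\
$pn^{\alpha}\to\infty$ and $nq\to\infty$ & normal & Theorem~\ref{thm:normal}\\
$nq\to\lambda\in(0,\infty)$ & compound Poisson & Theorem~\ref{thm:dense}\\
$nq\to0$ & $\PP(X=X_{[n]})\to1$ & immediate
\end{tabular}
\medskip
\caption{The limit laws for an arbitrary admissible system.}\label{table}
\end{center}
\end{table}

\subsection*{Outline} \emph{Section~\ref{sec:art}} reviews earlier work and \emph{Section~\ref{sec:tools}} lists the probabilistic tools. In \emph{Section~\ref{sec:counting}} we count solutions and their extensions. The cascade is constructed in \emph{Section~\ref{sec:cascade}}. The three theorems are proved in \emph{Sections~\ref{sec:proof1}, \ref{sec:proof2}} and \emph{\ref{sec:proof3}}. \emph{Section~\ref{sec:examples}} treats concrete systems, and \emph{Section~\ref{sec:questions}} records what remains open.

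\section{State of the art}\label{sec:art}

\subsubsection*{Linear systems}
The Poisson limit of~\cite{RSZ} was preceded by the work of Godbole, Janson, Locantore and Rapoport~\cite{GJLR} on $B_h$-sets. We know of no earlier determination of the limit law at the threshold, or of the limit of $\PP(X=0)$, for general systems.

Above the threshold, Barhoumi-Andr\'eani, Koch and Liu~\cite{BKL} obtained the limit laws for arithmetic progressions. Ru\'e and W\"otzel~\cite{RW} proved that $X^\star$ is asymptotically normal if $np^{c(M)}\to\infty$, $nq\to\infty$ and $M$ is \emph{abundant}, meaning that deleting two columns never lowers its rank. For $X$ they assume strict balance as well, and they ask whether the conditions on $p$ are necessary. Their method of moments gives no rate, but it covers inhomogeneous systems, which we do not consider. For homogeneous systems, Theorems~\ref{thm:normal} and~\ref{thm:dense} remove both hypotheses, add the rate and confirm necessity.

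\subsubsection*{Random graphs}
Bollob\'as and Wierman~\cite{BW} analyse a general subgraph at its threshold by grading it into successive extensions; see also \cite[Section~3.3]{JLR}. Our cascade is an arithmetic counterpart of their idea. For graphs, all copies of a subgraph are equally easy to extend, and the unbalanced case reduces to a balanced one by rescaling. Neither statement holds for linear systems. Our use of $\delta$ in Lemma~\ref{lem:regular} is modelled on the dimension counts of Shelah and Spencer~\cite{SS} and Hrushovski~\cite{Hr}.

Ruci\'nski~\cite{Ru} characterized the asymptotic normality of subgraph counts. The graph analogue of the rate $(q\Phi)^{-1/2}$ is due to Barbour, Karo\'nski and Ruci\'nski~\cite{BKR} for $\dW$, and to Privault and Serafin~\cite{PS} for $\dK$. Our upper bound uses the monotonicity argument of Shao and Zhang~\cite{SZ}, as adapted to Bernoulli variables by Eichelsbacher, Redno\ss, Th\"ale and Zheng~\cite{ERTZ}. The additional work lies in the improper solutions and in the lower bound.

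\section{Tools}\label{sec:tools}

\subsection{Harris' inequality}
If $p\le1/2$ and $\mathcal F$ is a family of non-empty subsets of $[n]$, then by \cite[Section~2.2]{JLR}
\begin{equation}\label{eq:harris}
\PP(F\not\subseteq\mA\text{ for all }F\in\mathcal F)\ge\prod_{F\in\mathcal F}(1-p^{|F|})\ge\exp\Big(-\sum_{F\in\mathcal F}(p^{|F|}+p^{2|F|})\Big).
\end{equation}

\subsection{Poisson processes}
We use three standard facts~\cite{LP}. The image of a Poisson process under a measurable map is a Poisson process. Two Poisson processes with finite intensities $\nu,\nu'$ can be coupled to differ with probability at most $\|\nu-\nu'\|$, the total variation norm. Finally, the ordered $k$-tuples of distinct points of a process with intensity $\nu$ have intensity $\nu^{\otimes k}$ (the Mecke formula).

\subsection{Stein's method}
For each real $z$ there is an absolutely continuous function $f$ with
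\begin{equation}\label{eq:stein}
f'(w)-wf(w)=\mathbf 1_{w\le z}-\PP(\mN\le z),
\end{equation}
where the equation defines $f'(z)$. The functions $|f|$, $|f'|$ and $|wf(w)|$ are at most $1$, and $wf(w)$ is non-decreasing \cite[Lemmas~2.2 and~2.3]{CGS}.

Let $\xi_v$ be the indicator of $v\in\mA$, and let $\xi_J=\prod_{v\in J}\xi_v$. For a function $F$ of these variables put
\[
D_vF=F|_{\xi_v=1}-F|_{\xi_v=0},\qquad G_vF=\EE(D_vF\mid\xi_1,\dots,\xi_{v-1}).
\]
If $U$ does not depend on $\xi_v$, then
\begin{equation}\label{eq:parts}
\EE\big((\xi_v-p)UF\big)=pq\,\EE(U\,D_vF).
\end{equation}
The martingale decomposition $F-\EE F=\sum_v(\xi_v-p)G_vF$ therefore gives
\begin{equation}\label{eq:cov}
\Cov(F,F')=pq\sum_v\EE(G_vF\cdot D_vF').
\end{equation}

\section{Counting solutions and their extensions}\label{sec:counting}

From now on $M$ is a fixed admissible matrix and $n$ is large. Implicit constants depend only on $M$ and on fixed parameters such as $C$. We write $\{x\}$ for the set of entries of a vector $x$, and say that $x$ \emph{lies in} $S$ if $\{x\}\subseteq S$. A \emph{$Q$-solution} is a vector indexed by $Q$ that satisfies every integer linear relation valid on $V_Q$. Its entries may belong to any torsion-free abelian group.

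\subsection{Moment estimates}
An affine space of dimension $e$ has at most $n^e$ points in $[n]^Q$. Hence, for $R\subseteq Q$,
\begin{equation}\label{eq:ext}
\text{a vector indexed by $R$ extends to at most $n^{\rho(Q)-\rho(R)}$ $Q$-solutions in $[n]$.}
\end{equation}
By irredundancy, $O(n^{d-1})$ solutions in $[n]$ are improper. There are $\Theta(n^d)$ proper ones \cite[Lemma~4.3]{RSZ}. Put $\mu=n^dp^m$.

\begin{lemma}\label{lem:improper}
Let $np\ge1$ and $Q\subseteq[m]$. The expected number of improper vectors in $\mA$ of the form $x_Q$, with $x$ a non-trivial solution, is $O(n^{\rho(Q)}p^{|Q|}/(np))$. In particular $\EE(X-X^\star)=O(\mu/(np))$.
\end{lemma}

\begin{proof}
Fix the partition of $[m]$ into classes of equal entries of $x$, and let $\Lambda$ be the space of vectors that are constant on its classes. Non-triviality means $M\Lambda=\QQ^r$, that is, $V+\Lambda=\QQ^m$. Projecting, we get $V_Q+\Lambda_Q=\QQ^Q$. If $x_Q$ has $t<|Q|$ distinct entries, then $\dim\Lambda_Q=t$, so $\dim(V_Q\cap\Lambda_Q)=\rho(Q)-|Q|+t$. This partition therefore contributes at most $n^{\rho(Q)}p^{|Q|}(np)^{t-|Q|}$.
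\end{proof}

Let $\mH$ list the sets $\{x\}$, one for each symmetry class of proper solutions in $[n]$. Thus $X^\star=\sum_{h\in\mH}\xi_h$. A tuple $\bh\in\mH^k$ is \emph{connected} if its intersection graph is connected. We write $\cup\bh$ for the union of its members and put
\[
\Sigma_k=\sum_{\bh\in\mH^k\text{ connected}}p^{|\cup\bh|}.
\]

\begin{lemma}\label{lem:moments}
Fix $k\ge1$.
\begin{enumerate}
\item[(a)] If $|S|=O(1)$, then $\sum_{h\in\mH:\,h\cap S\ne\emptyset}p^{|h\setminus S|}=O(\mu/\Phi)$. Moreover, $\Sigma_k=O(\mu^k/\Phi^{k-1})$.
\item[(b)] For each $Q$, there are $\Omega(n^{kd-(k-1)\rho(Q)})$ $k$-tuples of proper solutions in $[n]$ that agree on $Q$.
\item[(c)] We have $\tau^2=\Theta(q\mu^2/\Phi)$. Furthermore, summing over ordered pairs of different members of $\mH$,
\begin{equation}\label{eq:excess}
\tau^2\ge(1-p^m)\EE X^\star+q\sum_{h\cap h'\ne\emptyset}p^{|h\cup h'|}.
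\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:ext}, the solutions whose entries in $S$ are those indexed by $R\ne\emptyset$ contribute $O(n^{d-\rho(R)}p^{m-|R|})=O(\mu/\Phi)$. A connected tuple can be ordered so that each member meets an earlier one. This proves (a). Part (b) is H\"older's inequality, since $x_Q$ takes at most $n^{\rho(Q)}$ values.

If $J\cap J'\ne\emptyset$, then
\begin{equation}\label{eq:pair}
qp^{|J\cup J'|}\le\Cov(\xi_J,\xi_{J'})=p^{|J\cup J'|}(1-p^{|J\cap J'|})\le|J|\,qp^{|J\cup J'|}.
\end{equation}
This gives~\eqref{eq:excess} and $\tau^2=\Theta(q\Sigma_2)$. Now use (a), and use (b) for a set $Q$ attaining $\Phi$.
\end{proof}

\subsection{Extension measures}
The number of extensions of a partial solution depends on the sizes of its entries and on their residues. To record both, we use the torsion-free group $\GG=\RR\times\widehat\ZZ$, where $\widehat\ZZ$ denotes the profinite integers. Its Haar measure is the product of Lebesgue measure and the uniform probability measure. Put $\II=[0,1]\times\widehat\ZZ$. We write $u_\infty$ for the real part of $u\in\GG$, and congruences always refer to the second component.

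Let $P\subseteq Q$ and $e=\rho(Q)-\rho(P)$. By the Smith normal form, there are bases $(a_i)$ of $V_P\cap\ZZ^P$ and $(b_i),b'_1,\dots,b'_e$ of $V_Q\cap\ZZ^Q$, and positive integers $L_i$, such that the projection sends $b_i$ to $L_ia_i$ and $b_i'$ to $0$. Fix such bases for all pairs $P\subseteq Q$, and let $L$ be a common multiple of all the $L_i$.

These lattices are direct summands of $\ZZ^P$ and $\ZZ^Q$. So the same bases parametrize the solutions over $\GG$, and the coordinates are integer linear forms in the entries. A $P$-solution $y=\sum y_ia_i$ therefore extends to a $Q$-solution over $\GG$ if and only if $L_i$ divides $y_i$ for all $i$. Its extensions are then
\begin{equation}\label{eq:param}
x=\sum_i\frac{y_i}{L_i}\,b_i+\sum_{i=1}^et_ib_i',\qquad t\in\GG^e.
\end{equation}
We call $t_1,\dots,t_e$ the \emph{parameters} of $x$. The same description holds over $\ZZ$.

\begin{definition}
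For a $P$-solution $y$ in $\II$, let $\nu^Q_y$ be the image of Haar measure under~\eqref{eq:param}, restricted to the extensions lying in $\II$. It is zero if $y$ does not extend. Let $w^Q(y)$ be its total mass.
\end{definition}

Thus $w^Q(y)$ is either zero or the volume of a polytope, and it is bounded uniformly in $y$. For $P=\emptyset$ and $Q=[m]$ it is the lattice-normalized volume $\Vol(\mP_M)$ of $\mP_M=\{x\in[0,1]^m:Mx=0\}$. For $P=Q$ it equals $1$.

Say that $u\in\GG$ and $v\in\ZZ$ are \emph{$(A,N)$-close} if $|v-nu_\infty|\le A$ and $v\equiv u\pmod N$. For vectors this is required of each entry. Let $[u]_N$ be the integer in $[nu_\infty,nu_\infty+N)$ that is congruent to $u$ modulo $N$. The preimage of each integer under this rounding has Haar measure exactly $1/n$.

\begin{lemma}\label{lem:round}
Suppose that $\rho(P\cup\{i\})>\rho(P)$ for all $i\in Q\setminus P$. For fixed $A$ and $N$ there is a constant $A'$ with the following property. Let $y$ in $\II$ and $v$ in $[n]$ be $(A,LN)$-close $P$-solutions. Then $y$ extends over $\GG$ if and only if $v$ extends over $\ZZ$.

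In that case, let $\phi$ replace $y$ by $v$ and each $t_i$ by $[t_i]_N$ in~\eqref{eq:param}. Then $x$ and $\phi(x)$ are $(A',N)$-close, and
\[
\|\phi_*\nu_y^Q-n^{-e}\#_v\|=O(1/n),
\]
where $\#_v$ is the counting measure on the extensions of $v$ in $[n]$. In all cases, $v$ has $n^e(w^Q(y)+O(1/n))$ extensions in $[n]$.

For arbitrary $P$ the same holds, provided that the entries outside $P$ that do not depend on $t$ have real parts at distance more than $(A'+1)/n$ from $0$ and $1$.
\end{lemma}

\begin{proof}
The coordinates $y_i$ and $v_i$ are $(O(A),LN)$-close. So $L_i$ divides both or neither, and in the first case the quotients are $(O(A),N)$-close. This proves the claims on extendability and closeness.

Before restricting to $\II$ and $[n]$, the map $\phi$ sends Haar measure exactly to $n^{-e}$ times counting measure. It remains to bound the measure of those $t$ for which exactly one of $x\in\II^Q$ and $\phi(x)\in[n]^Q$ holds. For such $t$ the vector $t_\infty$ is bounded, and some entry outside $P$ has real part within $(A'+1)/n$ of $0$ or $1$. Under either hypothesis this real part is a non-constant affine function of $t_\infty$. So the measure is $O(1/n)$.
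\end{proof}

\section{Tight sets and the Poisson cascade}\label{sec:cascade}

We have $\alpha\le d/m<1$ and $\delta(\{i\})=1-\alpha$, so $\eta\le1-\alpha$. The function $\delta$ is submodular and non-negative. Hence unions and intersections of tight sets are tight. In particular there is a largest tight set $K\ne\emptyset$, which we call the \emph{core}. If $P$ is tight and $i\notin P$, then $\delta(P\cup\{i\})\ge0$ forces $\rho(P\cup\{i\})>\rho(P)$. So Lemma~\ref{lem:round} applies to every tight $P$.

A non-empty tight set $T$ is \emph{irreducible} if it is not the union of two smaller tight sets. It then has a largest tight proper subset $T^-$, possibly empty, and
\begin{equation}\label{eq:gap}
\delta(R)\ge\eta\qquad\text{whenever }T^-\subsetneq R\subsetneq T.
\end{equation}
Every tight set is a union of irreducible ones. An \emph{isomorphism} $T\to T'$ is a bijection carrying $V_T$ onto $V_{T'}$. It preserves $\rho$, so it maps $T^-$ onto $(T')^-$.

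Let $T_1,\dots,T_s$ represent the isomorphism classes of irreducible sets, with $|T_1|\le\dots\le|T_s|$. Put $B_j=T_j\setminus T_j^-$, and let $\sigma_j$ be the number of automorphisms of $T_j$. Note that $\rho(T_j)-\rho(T_j^-)=\alpha|B_j|$, so this is a positive integer.

\begin{definition}\label{def:cascade}
The \emph{cascade} with parameter $C$ is the following sequence of random finite subsets of $\II$. Start from $\mY_0=\emptyset$. At step $j=1,\dots,s$, take for each proper $T_j^-$-solution $y$ in $\mY_{j-1}$ an independent Poisson process with intensity
\[
\frac{C^{|B_j|}}{\sigma_j}\,\nu_y^{T_j}.
\]
If $T_j^-=\emptyset$ there is exactly one such $y$, the empty vector. The points $x$ of this process are called \emph{births} with \emph{parent} $y$, and the entries of $x_{B_j}$ are their \emph{new entries}. Adding all new entries to $\mY_{j-1}$ gives $\mY_j$. Finally, put $\mY=\mY_s$ and
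\[
Z=\frac{C^{m-|K|}}{\sigma(M)}\sum_{y}w^{[m]}(y),
\]
where $y$ runs over the proper $K$-solutions in $\mY$.
\end{definition}

Given $\mY_{j-1}$, the number of births at step $j$ is Poisson with mean $O((1+|\mY_{j-1}|)^m)$. So all moments of $|\mY|$ and $Z$ are finite.

Order the births by step, and within a step independently of their positions. Given the earlier births, the real parts of the parameters of a birth have an absolutely continuous law. So almost surely the real parts of all parameters, together with $1$, are linearly independent over $\QQ$. By~\eqref{eq:param} and induction, each element of $\mY$ is a rational linear form in the parameters. Hence, almost surely:
\begin{itemize}
\item[($*$)] Every rational linear relation among the real parts of elements of $\mY$ is an identity between these forms. In particular it holds in $\GG$, and it remains true when the parameters are replaced by integers.
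\end{itemize}

Call a $Q$-solution \emph{generic} if its real parts satisfy only the rational linear relations valid on $V_Q$. Call a run of the cascade \emph{regular} if it has the following two properties:
\begin{itemize}
\item[(R1)] the new entries of all births are pairwise distinct;
\item[(R2)] for each $j$, every proper $T_j$-solution in the final set is the image of a birth of step $j$ under an automorphism of $T_j$.
\end{itemize}

\begin{lemma}\label{lem:regular}
Almost surely the cascade is regular, the elements of $\mY$ have distinct real parts, and for every tight $Q$ all proper $Q$-solutions in $\mY$ are generic.
\end{lemma}

\begin{proof}
For $S\subseteq\mY$, let $\dim S$ be the dimension of the $\QQ$-span of its real parts, and put $\delta(S)=\dim S-\alpha|S|$. This function is submodular.

Let $x$ be a birth of step $j$ and let $J\subseteq B_j$. Modulo the span of the earlier parameters, the real parts of $x_J$ span a space of dimension
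\[
\rho(T_j^-\cup J)-\rho(T_j^-)\ge\alpha|J|.
\]
In particular, each new entry has a real part different from those of all earlier entries. It also follows that $\delta(S)\ge\delta(S_0)$, where $S_0$ is obtained from $S$ by deleting the new entries of the last birth that contributes to $S$. By induction, $\delta(S)\ge0$ for all $S\subseteq\mY$.

Consequently a proper solution of a tight set $Q$ has dimension at least $\alpha|Q|=\rho(Q)$, so it is generic. A birth of step $j$ has a generic parent. It therefore has dimension $\rho(T_j)$ and is generic too. By irredundancy its real parts are distinct. This proves everything except (R2).

Let $x$ be a proper $T_j$-solution in $\mY$ and put $S=\{x\}$, so that $\delta(S)=0$. Let $x'$ be the last birth with a new entry in $S$, say of step $i$. Put $S'=\{x'\}$ and define $S_0$ as above. Then $\delta(S_0)=\delta(S')=0$, and submodularity gives $\delta(S\cap S')=0$. As $x'$ is generic, the indices of $S\cap S'$ in $x'$ form a tight subset of $T_i$. This subset meets $B_i$, so it equals $T_i$. Thus $S'\subseteq S$ and $S=S_0\cup S'$.

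As $x$ is generic, the indices of $S_0$ and of $S'$ in $x$ form two tight sets with union $T_j$. Since $S_0\ne S$, irreducibility gives $S'=S$. Matching the equal entries of the generic vectors $x$ and $x'$ is then an isomorphism $T_j\to T_i$. Hence $i=j$, and (R2) follows.
\end{proof}

\begin{lemma}\label{lem:separation}
Let $\ell$ be a fixed rational linear form in $k$ variables. The probability that $0<|\ell(u_\infty)|\le\varepsilon$ for some $u\in\mY^k$ is $O(\varepsilon)$.
\end{lemma}

\begin{proof}
We prove this for $\mY_j$ and all $\ell$ by induction on $j$. Each entry of $u$ either belongs to $\mY_{j-1}$, or is a specified new entry of one of at most $k$ distinct births of step $j$. Fix one of the finitely many such patterns. By~\eqref{eq:param}, we have $\ell(u_\infty)=\ell_0+\ell_1$. Here $\ell_0$ is a fixed rational form in the real parts of at most $km$ elements of $\mY_{j-1}$, and $\ell_1$ is a fixed rational form in the real parts of the parameters of these births.

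If the form $\ell_1$ is zero, apply the induction hypothesis to $\ell_0$. Otherwise, condition on $\mY_{j-1}$. The parameters are confined to a bounded set. So by the Mecke formula the expected number of choices with $|\ell_0+\ell_1|\le\varepsilon$ is $O(\varepsilon(1+|\mY_{j-1}|)^{km})$. Now take expectations.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:proof1}

In this section $p=Cn^{-\alpha}$, so $\mu=\Theta(n^\gamma)$ and $\Phi=\Theta(1)$. For $S\subseteq[n]$, let $\mK(S)$ be the set of all entries of proper $T_j$-solutions in $S$, for $1\le j\le s$. Since tight sets are unions of irreducible ones, $\mK(S)$ contains every proper solution in $S$ of every tight set. The main step is to show that $\mK(\mA)$ is a rounded copy of $\mY$.

\begin{proposition}\label{prop:coupling}
There are a constant $A$ and a coupling of $\mA$ and $\mY$ such that, with probability $1-O(n^{-\eta})$, there is a bijection $\psi:\mY\to\mK(\mA)$ with the following properties. Each $u$ is $(A,L)$-close to $\psi(u)$. For each tight $Q$, the map $\psi$ induces a bijection between the proper $Q$-solutions in $\mY$ and those in $\mA$.
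\end{proposition}

We prove this in the next two subsections. All estimates there are uniform for bounded $C$.

\subsection{Rounding the cascade}
Define a \emph{discrete cascade} $\mD_0,\dots,\mD_s=\mD$ in $[n]$ as in Definition~\ref{def:cascade}, but with intensity $p^{|B_j|}\#_v/\sigma_j$ for the extensions of a parent $v$ at step $j$. By~\eqref{eq:ext}, all moments of $|\mD|$ are bounded.

We couple the two cascades step by step. We claim that after step $j$, outside an event of probability $O(1/n)$, there is a bijection $\psi:\mY_j\to\mD_j$ with these properties:
\begin{itemize}
\item it matches births with births, and is obtained by rounding their parameters;
\item each $u$ is $(A_j,L^{s-j+1})$-close to $\psi(u)$, for a constant $A_j$;
\item $\psi$ and $\psi^{-1}$ preserve $Q$-solutions for every $Q\subseteq[m]$.
\end{itemize}

Suppose this holds after step $j-1$. Then $\psi$ matches the parents for step $j$. Apply Lemma~\ref{lem:round} to each matched pair, with $N=L^{s-j+1}$. We have $p^{|B_j|}=C^{|B_j|}n^{-e}$ for $e=\rho(T_j)-\rho(T_j^-)$. So the image under $\phi$ of the continuous intensity is within $O(1/n)$ of the discrete one. We can therefore take the discrete births to be the images of the continuous ones, except with probability $O(\EE(1+|\mY|)^m/n)=O(1/n)$. This extends $\psi$ to a surjection $\mY_j\to\mD_j$ with the first two properties.

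By ($*$), $\psi$ preserves solutions. Conversely, let $\ell$ be a fixed integer form. If $\ell(\psi(u))=0$, then $\ell(u_\infty)=O(1/n)$. By Lemma~\ref{lem:separation}, outside an event of probability $O(1/n)$ this forces $\ell(u_\infty)=0$, and then $\ell(u)=0$ by ($*$). Apply this to $\ell=u_1-u_2$ and to a basis of the relations of each $V_Q$. It follows that $\psi$ is injective and that $\psi^{-1}$ preserves solutions. This proves the claim.

In particular, by Lemma~\ref{lem:regular}, the discrete cascade is regular with probability $1-O(1/n)$. To prove the proposition, it now suffices to show that
\begin{equation}\label{eq:tv}
\dTV(\mD,\mK(\mA))=O(n^{-\eta}).
\end{equation}

\subsection{Comparison with the random set}
For $S\subseteq[n]$ put
\[
H(S)=\sum_{j=1}^s\frac{p^{|B_j|}}{\sigma_j}\,\big|\{\text{$T_j$-solutions $x$ in $[n]$}:\ x_{T_j^-}\text{ is proper and lies in }S\}\big|.
\]
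By~\eqref{eq:ext}, $H(S)=O((1+|S|)^m)$.

Let $S$ be the final set of a regular run, so that $\mK(S)=S$. By (R1) and (R2), the births of step $j$ consist of exactly one member of each orbit of proper $T_j$-solutions in $S$. Let $n_j$ be the number of these orbits. Each has $\sigma_j$ members, and $\sum_jn_j|B_j|=|S|$.

The set $T_j^-$ is a union of irreducible sets smaller than $T_j$. So by (R2), every proper $T_j^-$-solution in $S$ already lies in $\mD_{j-1}$. The total intensity used during the run is therefore $H(S)$. Summing over the choices of representatives, we get
\begin{equation}\label{eq:upper}
\PP(\text{regular},\ \mD=S)\le\exp(-H(S))\prod_j\sigma_j^{n_j}\Big(\frac{p^{|B_j|}}{\sigma_j}\Big)^{n_j}=p^{|S|}\exp(-H(S)).
\end{equation}

Next we bound $\PP(\mK(\mA)=S)$ from below. Suppose that $S\subseteq\mA$ and $\mK(\mA)\ne S$. Take the least $j$ for which some proper $T_j$-solution $x$ in $\mA$ does not lie in $S$. By minimality, $R(x)=\{i\in T_j:x_i\in S\}$ contains $T_j^-$. So let $\mathcal F$ be the family of the sets $\{x\}\setminus S$, where $x$ is a proper $T_j$-solution in $[n]$, for some $j$, with $T_j^-\subseteq R(x)\subsetneq T_j$. If $\mA$ contains $S$ and no member of $\mathcal F$, then $\mK(\mA)=S$.

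A set $F$ arising with $R(x)=T_j^-$ also arises from all $\sigma_j$ automorphic images of $x$. So these sets have total weight $\sum p^{|F|}\le H(S)$. Each of them has $p^{|F|}=O(1/n)$, because $\alpha|B_j|\ge1$.

For a set $R$ strictly between $T_j^-$ and $T_j$, the total weight is at most
\[
(1+|S|)^mn^{\rho(T_j)-\rho(R)}p^{|T_j|-|R|}=O\big((1+|S|)^mn^{-\delta(R)}\big)=O\big((1+|S|)^mn^{-\eta}\big),
\]
by~\eqref{eq:ext} and~\eqref{eq:gap}. The members of $\mathcal F$ are disjoint from $S$, so~\eqref{eq:harris} gives
\begin{equation}\label{eq:lower}
\PP(\mK(\mA)=S)\ge p^{|S|}\exp(-H(S))\Big(1-O\big((1+|S|)^mn^{-\eta}\big)\Big).
\end{equation}

A one-sided comparison is enough. By~\eqref{eq:upper} and~\eqref{eq:lower},
\begin{align*}
\dTV(\mD,\mK(\mA))&=\sum_S\big(\PP(\mD=S)-\PP(\mK(\mA)=S)\big)_+\\
&\le\PP(\text{not regular})+O(n^{-\eta})\,\EE(1+|\mD|)^m .
\end{align*}
This proves~\eqref{eq:tv} and Proposition~\ref{prop:coupling}. \qed

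\subsection{The number of solutions}
We work under the coupling of Proposition~\ref{prop:coupling}, and call its conclusion the \emph{good event}. By Lemma~\ref{lem:improper},
\begin{equation}\label{eq:negligible}
\EE(X-X^\star)=O(n^{\gamma-\eta}).
\end{equation}
If $\gamma=0$, then $K=[m]$ and $X^\star=Z$ on the good event. This proves (iii).

For (i), let $v$ be a proper $K$-solution in $[n]$. Let $\ext(v)$ be the number of its extensions to solutions in $[n]$, and let $N_v$ be the number of its proper extensions in $\mA$. Put
\[
\widetilde X=\frac{p^{m-|K|}}{\sigma(M)}\sum_{v\text{ in }\mA}\ext(v),\qquad\text{and note that}\qquad X^\star=\frac1{\sigma(M)}\sum_{v\text{ in }\mA}N_v.
\]
Condition on $v$ lying in $\mA$. Two extensions are then dependent only if they share an entry outside $\{v\}$. So by~\eqref{eq:ext} the conditional variance of $N_v$ is
\[
O\Big(n^{d-\rho(K)}p^{m-|K|}\sum_{R\supsetneq K}n^{d-\rho(R)}p^{m-|R|}\Big)=O\Big(\sum_{R\supsetneq K}n^{2\gamma-\delta(R)}\Big)=O(n^{2\gamma-\eta}).
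\]
Here we used that no tight set strictly contains $K$. The conditional mean is $p^{m-|K|}$ times the number of proper extensions of $v$ in $[n]$. The improper extensions contribute $O(n^{d-1}p^m)=O(n^{\gamma-1})$ to $\EE\widetilde X$. Since $\sum_vp^{|K|}=O(1)$, we obtain
\[
\EE|X^\star-\widetilde X|=O(n^{\gamma-\eta/2}).
\]

On the good event, Lemma~\ref{lem:round} with $N=1$ gives $|n^{-\gamma}\widetilde X-Z|=O(|\mY|^m/n)$. Moreover, $n^{-\gamma}\widetilde X$ is at most a constant times the number of proper $K$-solutions in $\mA$. By~\eqref{eq:ext}, that number has second moment $O(\sum_{R\subseteq K}n^{-\delta(R)})=O(1)$. By Cauchy--Schwarz, the complement of the good event contributes $O(n^{-\eta/2})$ to $\EE|n^{-\gamma}\widetilde X-Z|$. Together with~\eqref{eq:negligible}, this gives
\begin{equation}\label{eq:L1}
\EE|n^{-\gamma}X-Z|=O(n^{-\eta/2}),
\end{equation}
which proves (i).

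\subsection{The existence of a solution}
We have $\PP(Z=0)\ge\PP(\mY=\emptyset)>0$. Also $\EE Z=\lim n^{-\gamma}\EE X^\star>0$, so $\PP(Z=0)<1$. By~\eqref{eq:L1}, $\PP(X=0,Z>0)\to0$. It remains to show that $\PP(X>0,Z=0)\to0$.

By Lemma~\ref{lem:improper} with $Q=K$, with probability $1-o(1)$ every non-trivial solution $x$ in $\mA$ has $x_K$ proper. On the good event we then have $x_K=\psi(y)$ for a proper $K$-solution $y$ in $\mY$. By Lemma~\ref{lem:round}, $y$ extends over $\GG$. Also, $y_\infty$ is within $O(1/n)$ of the projection $\mP_K$ of $\mP_M$ to the coordinates in $K$.

By positivity, the relative interior of $\mP_M$ consists of the real solutions in $(0,1)^m$, and it projects onto the relative interior of $\mP_K$. So if $y_\infty$ lies in the relative interior of $\mP_K$, then $w^{[m]}(y)>0$ and $Z>0$.

The relative boundary of $\mP_K$ is covered by finitely many rational affine hyperplanes of the real span of $V_K$. Almost surely no $y_\infty$ lies on any of them. Indeed, $y$ is generic, so a rational form that is non-zero on $V_K$ takes at $y_\infty$ a value that is a non-zero rational combination of the real parts of the parameters, and this value is irrational. Hence those of the finitely many points $y_\infty$ that are outside the relative interior almost surely have positive distance from $\mP_K$. The law of $\mY$ does not depend on $n$. So the probability that one of these distances is $O(1/n)$ tends to $0$. This proves (ii).

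\subsection{The Poisson case}
Suppose that $[m]$ is the only non-empty tight set. Then the cascade has a single step, and $Z$ is the number of births by (R2). So $Z$ is Poisson with mean $C^m\Vol(\mP_M)/\sigma(M)$.

Conversely, if $\gamma>0$, then by (i) and (ii) $X$ has no limit in distribution. So let $\gamma=0$ and let $Q$ be tight with $\emptyset\ne Q\ne[m]$. By Lemma~\ref{lem:moments}(a), all moments of $X^\star$ are bounded. Its mean and variance therefore converge to those of $Z$. Since $\rho(Q)<d$, Lemma~\ref{lem:moments}(b) gives $\Omega(n^{2d-\rho(Q)})$ pairs of different members of $\mH$ that share at least $|Q|$ elements. They contribute $\Omega(n^{2d-\rho(Q)}p^{2m-|Q|})=\Omega(1)$ to the sum in~\eqref{eq:excess}. Hence $\Var Z>\EE Z$, and $Z$ is not Poisson. This proves (iv).

Finally, suppose only that $C_n=pn^\alpha\to C$. The cascades with parameters $C_n$ and $C$ can be coupled, step by step, to agree with probability $1-o(1)$. So Proposition~\ref{prop:coupling} holds with failure probability $o(1)$, and the arguments above give the same limits. \qed

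\section{Proof of Theorem~\ref{thm:normal}}\label{sec:proof2}

A \emph{$k$-form} is a polynomial
\[
F=\sum_{\bh\in\mH^k\text{ connected}}\ \sum_{J\subseteq\cup\bh}c_{\bh,J}\,p^{|\cup\bh|-|J|}\,\xi_J
\]
with coefficients $c_{\bh,J}=O(1)$. For example, $X^\star$ is a $1$-form.

\begin{lemma}\label{lem:forms}
Fix $k,l\ge1$ and let $F$ be a $k$-form. Then $\EE|F|=O(\Sigma_k)$ and $\Var F=O(q\Sigma_{2k})$. Moreover, $\sum_vp\,G_vF\,(D_vX^\star)^l$ and $\sum_v\xi_v\,G_vF\,(D_vX^\star)^l$ are $(k+l)$-forms.
\end{lemma}

\begin{proof}
The first bound is immediate. Terms belonging to $\bh$ and $\bh'$ are independent unless $(\bh,\bh')$ is connected. In that case their covariance is $O(qp^{|\cup(\bh,\bh')|})$ by~\eqref{eq:pair}.

For the last claim, $G_v\xi_J$ vanishes unless $v\in J$. If $v\in J$, it arises from $\xi_J$ by deleting $\xi_v$ and replacing $\xi_u$ by $p$ for $u>v$. Each term of the expanded sum therefore comes from a connected $k$-tuple and $l$ further members of $\mH$, all passing through $v$. Every element $u$ of the union, including $v$, contributes a factor $\xi_u$ or $p$. Surplus factors $p$ are absorbed in the coefficient, and each $(k+l)$-tuple gives $O(1)$ terms.
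\end{proof}

Put $\varepsilon=(q\Phi)^{-1/2}$, and
\[
W=\frac{X^\star-\EE X^\star}\tau,\qquad a_v=G_vW,\qquad b_v=D_vW,\qquad \Gamma=pq\sum_va_vb_v .
\]
The variables $a_v$ and $b_v$ are non-negative and do not depend on $\xi_v$. By~\eqref{eq:cov}, $\EE\Gamma=1$.

\subsection{The upper bound}
We may assume $\varepsilon\le1$, so that $np\ge\Phi\ge1$. Let $\Delta=(X-X^\star)/\tau$. It is a non-negative increasing function of the $\xi_v$. By Lemmas~\ref{lem:improper} and~\ref{lem:moments} and by~\eqref{eq:pair},
\begin{equation}\label{eq:Delta}
\EE\Delta=O\Big(\frac{\mu}{np\,\tau}\Big)=O(\varepsilon),\qquad
\Cov(W,\Delta)=O\Big(\frac q{\tau^2}\cdot\frac{\mu}{np}\cdot\frac\mu\Phi\Big)=O\Big(\frac1{np}\Big)=O(\varepsilon).
\end{equation}
In the second estimate we sum first over the members of $\mH$ that meet a given improper solution. In this way the variance of $\Delta$, which may be large, never appears. A shift by $\EE\Delta$ changes the distance to $\mN$ by $O(\varepsilon)$. So it suffices to treat $U=W+\Delta$.

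Let $f$ solve~\eqref{eq:stein}, and put $\chi(w)=wf(w)+\mathbf 1_{w>z}$. Then $\chi$ is non-decreasing, $|\chi|\le2$, and $|f'(w)-f'(w')|\le|\chi(w)-\chi(w')|$ for all $w,w'$. The quantity $D_vf(U)$ is the integral of $f'$ over an interval of length $b_v+D_v\Delta$ which has $U$ as an endpoint. Therefore
\[
|D_vf(U)-b_vf'(U)|\le b_v\,D_v\chi(U)+D_v\Delta .
\]
Multiply by $pq\,a_v$, sum over $v$ and take expectations. By~\eqref{eq:parts} and~\eqref{eq:cov},
\[
\big|\EE(Wf(U))-\EE(\Gamma f'(U))\big|\le\EE(\Gamma_1\chi(U))+\Cov(W,\Delta),\qquad \Gamma_1=\sum_v(\xi_v-p)a_vb_v .
\]
Substituting in~\eqref{eq:stein}, we get
\[
|\PP(U\le z)-\PP(\mN\le z)|\le\EE|\Gamma-1|+2\,\EE|\Gamma_1|+\Cov(W,\Delta)+\EE\Delta .
\]
Both $\Gamma-1$ and $\Gamma_1$ have mean zero, and $\tau^2\Gamma$ and $\tau^2\Gamma_1$ are $2$-forms. By Lemmas~\ref{lem:forms} and~\ref{lem:moments}, the first two terms are $O(\sqrt{q\Sigma_4}/\tau^2)=O(\varepsilon)$. With~\eqref{eq:Delta}, this proves the bound for $X$. Taking $\Delta=0$ proves it for $X^\star$.

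\subsection{The lower bound}
Let $p\le1/3$ and let $Q$ attain $\Phi$. Applying~\eqref{eq:harris} to the proper $Q$-solutions gives $\PP(X^\star=0)\ge\exp(-2\Phi)$. So if $\Phi$ is bounded, $W$ has an atom of mass $\Omega(1)$ and we are done. We may therefore assume that $\Phi$ exceeds a large constant.

Now let $f(w)=\exp(-w^2/2)$. Taylor's formula gives
\[
D_vf(W)=b_vf'(W)+(\tfrac12-\xi_v)b_v^2f''(W)+O(b_v^3),\qquad D_vf'(W)=b_vf''(W)+O(b_v^2).
\]
Put
\[
\Gamma_2=pq\sum_v(\tfrac12-\xi_v)a_vb_v^2,\qquad \Gamma_3=pq\sum_vb_v\,G_v\Gamma ,
\]
and note that $G_v\Gamma\ge0$. Apply~\eqref{eq:cov} to $\Cov(W,f(W))$ and then to $\Cov(\Gamma,f'(W))$. By Lemma~\ref{lem:forms}, the Taylor remainders contribute $O(\Sigma_4/\tau^4)=O(1/\Phi)$. So
\[
\EE\big(Wf(W)-f'(W)\big)=\EE\big((\Gamma_2+\Gamma_3)f''(W)\big)+O(1/\Phi).
\]
Since $\tau^3(\Gamma_2+\Gamma_3)$ is a $3$-form, $\Gamma_2+\Gamma_3$ has standard deviation $O(\sqrt{\Sigma_6}/\tau^3)=O(1/\Phi)$. Writing $\kappa=\EE(\Gamma_2+\Gamma_3)$ and $g(w)=wf(w)-f'(w)=2w\exp(-w^2/2)$, we obtain
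\begin{equation}\label{eq:skew}
\EE g(W)=\kappa\,\EE f''(W)+O(1/\Phi).
\end{equation}

As $\Gamma_3\ge0$ and $\frac12-p\ge\frac16$, we have
\[
\kappa\ge\frac q{6\tau^3}\sum_vp\,\EE\big(G_vX^\star\,(D_vX^\star)^2\big).
\]
By Lemma~\ref{lem:moments}(b), there are $\Omega(n^{3d-2\rho(Q)})$ triples in $\mH^3$ with a common subset of size $|Q|$. Taking $v$ to be the largest element of that subset, we see that each triple contributes at least $p^{3m-2|Q|}$ to the sum. Hence $\kappa=\Omega(\mu^3\Phi^{-2}\tau^{-3})=\Omega(\Phi^{-1/2})$.

The function $f''$ has bounded variation. So by the upper bound,
\[
\EE f''(W)=\EE f''(\mN)+O(\varepsilon)=-2^{-3/2}+O(\varepsilon).
\]
Thus~\eqref{eq:skew} gives $|\EE g(W)|=\Omega(\Phi^{-1/2})$. On the other hand $\EE g(\mN)=0$, so $|\EE g(W)|\le\|g'\|_1\,\dK(W,\mN)$. \qed

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:proof3}

For $u\in\II$, let $w_i(u)$ be the value of $w^{[m]}$ at $u$, regarded as an $\{i\}$-solution. Let $\Pi$ be a Poisson process on $\II$ whose intensity is $\lambda$ times Haar measure. We claim that the limit is
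\begin{equation}\label{eq:compound}
\frac1{\sigma(M)}\sum_{u\in\Pi}\sum_{i=1}^mw_i(u).
\end{equation}

The expected number of improper solutions in $[n]$ with an entry outside $\mA$ is $O(n^{d-1}q)$. The expected number of proper solutions with two entries outside $\mA$ is $O(n^dq^2)$. Hence, up to an error of expected size $O(n^{d-2})$,
\[
X_{[n]}-X=\frac1{\sigma(M)}\sum_{v\in[n]\setminus\mA}\sum_{i=1}^m\big|\{x\in V\cap[n]^m:x_i=v\}\big| .
\]
The rounding $u\mapsto[u]_L$ sends Haar measure on $\II$ to within $O(1/n)$ of the uniform measure on $[n]$. Since $nq\to\lambda$, we can couple so that with probability $1-o(1)$ it maps $\Pi$ bijectively onto $[n]\setminus\mA$.

Apply the last part of Lemma~\ref{lem:round} with $P=\{i\}$. The entries that do not depend on $t$ are fixed positive multiples of $u$, so its proviso holds for all $u\in\Pi$ with probability $1-o(1)$. The inner count is then $n^{d-1}(w_i(u)+O(1/n))$, which proves the claim.

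For the second statement, note that $n^{\rho(Q)}p^{|Q|}\ge(np^{c(M)})^{\rho(Q)}$, and that $\Phi=\Theta(n)$ when $p\ge1/2$. So $np^{c(M)}\to\infty$ and $nq\to\infty$ together imply $q\Phi\to\infty$, and Theorem~\ref{thm:normal} applies. If either condition fails, then along a subsequence one of $\PP(X=0)$ and $\PP(\mA=[n])$ is bounded away from zero. For the former, use Theorem~\ref{thm:threshold}(ii) and monotonicity in $p$. In both cases no normalization of $X$ has a continuous limit. \qed

\section{The computation of the limit laws}\label{sec:examples}

\subsection{A cascade with two steps}
Consider $x_1+x_2=x_3=2(x_4+x_5+x_6)$. Here $c(M)=3/2$, and the non-empty tight sets are $T_1=\{1,2,3\}$ and $T_2=[6]$, with $\sigma_1=2$ and $\sigma_2=12$.

The first step creates Schur triples. The real parts $t$ of their largest entries have intensity $\frac12C^3t\,dt$ on $[0,1]$. A triple extends only if its largest entry is even, which has probability $1/2$. In that case each of its two orderings $y$ has $w^{[6]}(y)=t^2/8$. So the triple receives a Poisson number of extensions with mean $C^3t^2/48$. By (R2), $Z$ is the total number of these extensions, and
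\[
\EE\,\theta^Z=\exp\Big(-\frac{C^3}4\int_0^1t\,\big(1-\exp(-(1-\theta)C^3t^2/48)\big)\,dt\Big).
\]
Setting $\theta=0$ gives~\eqref{eq:example}.

\subsection{An unbalanced system}
For $x_1+x_2=x_3=2(x_4+x_5+x_6+x_7)$ we have $K=\{1,2,3\}$, $\gamma=1/3$ and $\sigma(M)=48$. An even triple now has $w^{[7]}(y)=t^3/48$. Hence $n^{-1/3}X$ converges to $\frac{C^4}{1152}\sum_it_i^3$, where $(t_i)$ is a Poisson process with intensity $\frac14C^3t\,dt$ on $[0,1]$. This law is continuous apart from an atom at $0$ of mass $\exp(-C^3/8)$. By contrast, the probability that the core has no solution tends to $\exp(-C^3/4)$.

\subsection{Arithmetic progressions}
For progressions of length $k\ge3$ we have $X=X^\star$, $\alpha=2/k$ and $\eta=\min\{2/k,1-2/k\}$, and $Z$ is Poisson. Pairs of progressions with a common first term contribute $\Omega(n^{-1+2/k})$ to the sum in~\eqref{eq:excess}. Pairs inside a progression of length $k+1$ contribute $\Omega(n^{-2/k})$. So $\Var X-\EE X=\Omega(n^{-\eta})$, while $\Var Z=\EE Z$. All moments of $X$ and $Z$ are bounded, so H\"older's inequality gives $\dTV(X,Z)\ge n^{-\eta-o(1)}$. This matches Theorem~\ref{thm:threshold}(iii).

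\subsection{$B_3$-sets}
For $x_1+x_2+x_3=x_4+x_5+x_6$, the only non-empty tight set is $[6]$. So the limit at the threshold is Poisson, in agreement with~\cite{GJLR}. However, the identification $x_1=x_4$ leaves the Sidon equation, whose ratio $4/3$ exceeds $6/5$. The system is therefore not balanced in the sense of \cite[Definition~6.3]{RSZ}.

The same equation explains the normalization in Theorem~\ref{thm:normal}. Let $n^{-5/6}\ll p\le n^{-4/5}$, so that $\Phi=\mu\to\infty$ and $\tau^2=\Theta(\mu)$. There are $\Omega(n^5)$ pairs of non-trivial solutions with $x_1=x_4$ that share their other four entries. Each pair has covariance $\Theta(p^6)$. All covariances are non-negative, so $\Var X\ge\tau^2+\Omega(\mu)=(1+\Omega(1))\tau^2$. Since $(X-\EE X)/\tau$ converges to $\mN$, the variable $(X-\EE X)/\sqrt{\Var X}$ does not.

\section{Related questions}\label{sec:questions}

The limit laws are now known in all ranges, but some rates are not. We have not determined the exact order of $\dTV(X,Z)$ for every system with $\gamma=0$. For $\gamma>0$ we give no rate in Theorem~\ref{thm:threshold}(ii); it should depend on how $w^{[m]}$ vanishes at the boundary of $\mP_K$. The lower bound in Theorem~\ref{thm:normal} is proved only for proper solutions and $p\le1/3$.

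It would also be interesting to know when Theorem~\ref{thm:normal} can be strengthened to a local limit theorem. Arithmetic obstructions are to be expected, since Berkowitz, Sah and Sawhney~\cite{BSS} showed that the local limit theorem fails for progressions in dense random subsets of $\ZZ/n\ZZ$.

\end{document}
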